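\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hh}{^{\mathrm h}}
\newcommand{\pp}{^{\mathrm p}}

\title{On Backward Uniqueness for the Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two solutions of the compressible Navier--Stokes equations with spatially Lipschitz velocities which agree at one instant agree at all earlier instants. This holds in every dimension, on the torus, in the whole space, and in bounded domains with no-slip walls. No smallness is assumed, and the density need only be bounded and measurable. Barotropic flows may contain an arbitrary vacuum region, and heat-conducting flows are covered away from vacuum. For general symmetric hyperbolic--parabolic systems we also obtain a H\"older estimate of the past in terms of the present. The proofs rest on a regularized form of the hybrid quotient of Biswas, Foias and Larios.

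\medskip\noindent
{\sc R\'esum\'e.} Nous d\'emontrons l'unicit\'e r\'etrograde pour les \'equations de Navier--Stokes compressibles lorsque la vitesse est lipschitzienne en espace. La densit\'e est seulement suppos\'ee born\'ee, et le vide est permis dans le cas barotrope. Nous obtenons aussi une estimation de stabilit\'e h\"old\'erienne pour les syst\`emes hyperboliques-paraboliques sym\'etriques.
\end{abstract}

\tableofcontents

%======================================================
\section{Introduction}\label{sec:intro}
%======================================================

Viscosity damps small scales, and it is natural to ask whether it can make two different flows merge in finite time. When it cannot, the system is said to have backward uniqueness. This property makes the solution operators one-to-one, allows the dynamics on an attractor to be run in both directions, and prevents a moving fluid from settling in finite time. For parabolic equations and for the incompressible Navier--Stokes equations it is classical \cite{LM,BT,Gh,Ku}. The companion conjecture of Bardos and Tartar, that the states having a past are dense, was recently proved for two-dimensional incompressible flow in \cite{BLT}.

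For compressible fluids, forward uniqueness was studied as early as \cite{Se}. To our knowledge, the backward problem for the nonlinear equations has remained open. The obstacle is that the system is only partly dissipative: the density is transported without smoothing, and its gradient drives the velocity. Renardy \cite{Re} treated the linearized equations in one dimension. For thermoelasticity, which has a similar mixed type, there are results by complex analysis \cite{LRT} and, for time-dependent coefficients, by Carleman estimates \cite{KL}. Kotschwar \cite{Ko} treated parabolic equations coupled to ordinary differential equations, as they arise in geometric flows. Biswas, Foias and Larios \cite{BFL} treated smooth solutions of the two-dimensional Boussinesq system without thermal diffusion. In these last two works, the variable that is not dissipated enters the parabolic equation undifferentiated.

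In this article we prove backward uniqueness for compressible flows whose velocity lies in $L^2_tW^{1,\infty}_x$. The density may be discontinuous, the constitutive laws are general, and in the barotropic case the density may vanish on an arbitrary set. We also prove backward uniqueness, with a H\"older stability estimate, for the whole class of symmetric hyperbolic--parabolic systems studied by Kawashima \cite{Ka}. The statements are collected in Theorem \ref{thm:main}. Neither the force nor the constitutive laws are analytic, so analyticity in time is not available.

Our starting point is the idea of \cite{BFL} to replace the Dirichlet quotient by a hybrid one. Its numerator is the dissipation of the parabolic variable alone, and its denominator is the energy of all the variables. A quotient of the same form appears in \cite{Ko}. In our setting this quotient cannot be differentiated, because the difference of two pressures produces a force that is controlled only in $H^{-1}$. We therefore replace its numerator by a Moreau--Yosida regularization. The square completed in \cite{BFL} then turns into an exact identity, which absorbs first-order coupling in both directions and requires no lower bound on the density. To handle discontinuous densities we use Lagrangian coordinates, as is customary for the forward problem \cite{Ho06,Da}, but we label the particles by their \emph{final} positions.

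Here is the plan. Section \ref{ssec:eq} presents the equations. Section \ref{sec:prelim} specifies the class of solutions and derives their Lagrangian form. Section \ref{sec:quot} introduces the regularized quotient and proves an abstract theorem. Section \ref{sec:main} states and proves the main result, and Section \ref{sec:open} lists what is left open. Some routine verifications are gathered in Section \ref{sec:app}.

\subsection{Compressible viscous flows}\label{ssec:eq}

Let $d\ge1$, and let $\Omega$ be $\T^d$, $\R^d$, or a bounded connected Lipschitz domain. We consider
\begin{subequations}\label{NS}
\begin{align}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p&=\dv\bS(\nabla u)+\rho f
\end{align}
\end{subequations}
in $(0,T)\times\Omega$, with $u=0$ on $\partial\Omega$. The force $f\in L^1(0,T;W^{1,\infty})$ is given, and
\[
\bS(G):=\mu\Big(G+G^T-\frac2d(\operatorname{tr}G)\Id\Big)+\eta(\operatorname{tr}G)\Id .
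\]
We assume $\mu>0$ and $\eta\ge0$, with $\eta>0$ if $d=1$. In the \emph{barotropic case}, $p,\mu,\eta$ are locally Lipschitz functions of $\rho\in[0,\infty)$.

In the \emph{heat-conducting case}, the temperature $\theta$ is an additional unknown, and
\begin{equation}\label{heat}
\partial_t(\rho e)+\dv(\rho e u)=\dv(\kappa\nabla\theta)+(\bS(\nabla u)-p\Id):\nabla u,
\end{equation}
with no heat flux through $\partial\Omega$. Now $p,\mu,\eta,\kappa$ are locally Lipschitz functions of $(\rho,\theta)\in(0,\infty)^2$, the internal energy $e(\rho,\theta)$ is $C^2$, and $\kappa>0$, $\partial_\theta e>0$.

Finally, we consider \emph{symmetric hyperbolic--parabolic systems} for an unknown $U=(U\hh,U\pp)$ with values in an open convex set $\mathcal O$:
\begin{subequations}\label{HP}
\begin{align}
S\hh(U)\partial_tU\hh+\sum_jA_j(U)\partial_jU\hh&=G\hh(U,\nabla U\pp),\\
S\pp(U)\partial_tU\pp-\sum_{j,k}\partial_j\big(B_{jk}(U)\partial_kU\pp\big)&=G\pp(U,\nabla U).
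\end{align}
\end{subequations}
All the given functions are smooth. The matrices $S\hh,S\pp,A_j$ are symmetric, and $B_{jk}^T=B_{kj}$. The matrices $S\hh$, $S\pp$ and $\sum B_{jk}\omega_j\omega_k$, for $\omega\in\R^d\setminus\{0\}$, are positive definite. If $\Omega$ has a boundary, with normal $\nu$, we prescribe the values of $U\pp$ there and require the impermeability condition $\sum\nu_jA_j(U)=0$. The class \eqref{HP} contains smooth compressible flows without vacuum, as well as models such as compressible magnetohydrodynamics \cite{Ka,KS}.

%======================================================
\section{Notation and Preliminaries}\label{sec:prelim}
%======================================================

We write $L^r_tX$ for $L^r(0,T;X)$ and $(\nabla u)_{ij}=\partial_ju_i$. Integrals without limits are taken over $\Omega$. On the torus, $H^1_0$ means $H^1$ and $C_c^\infty$ means $C^\infty$. The letters $c,C$ denote positive constants that may change from line to line.

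\subsection{Admissible Solutions and Known Existence Results}

We fix constant reference states $\bar\theta$ and $\bar U$. They matter only when $\Omega=\R^d$.

\begin{definition}\label{def:adm}
(a) An \emph{admissible barotropic flow} is a distributional solution of \eqref{NS} with $u=0$ on $\partial\Omega$, $\rho\not\equiv0$, and
\begin{equation}\label{adm}
0\le\rho\in L^\infty_tL^\infty,\qquad \sqrt\rho\,u,\ \nabla u\in L^\infty_tL^2,\qquad u\in L^2_tW^{1,\infty}.
\end{equation}
If $\Omega=\R^d$ and $d\ge3$, we also require $u(t)\in L^{2d/(d-2)}$ for a.e.\ $t$.

(b) An \emph{admissible heat-conducting flow} satisfies the conditions in (a), and satisfies \eqref{heat} weakly for test functions in $C_c^\infty((0,T)\times\overline\Omega)$. Moreover, $(\rho,\theta)$ takes values in a compact subset of $(0,\infty)^2$, and
\begin{equation}\label{admheat}
\theta-\bar\theta\in L^\infty_tH^1,\qquad\nabla\theta\in L^2_tL^\infty,\qquad
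\dot\theta:=\partial_t\theta+u\cdot\nabla\theta\in L^1_tL^\infty .
\end{equation}
The condition on $\dot\theta$ is omitted in the \emph{polytropic case}, by which we mean that $e=c_v\theta$ with $c_v$ constant and that $\mu,\eta,\kappa$ do not depend on $\theta$.

(c) An \emph{admissible solution of \eqref{HP}} takes values in a compact convex subset of $\mathcal O$ and satisfies, for some $r\ge2$ with $r>d$,
\begin{equation}\label{admHP}
U-\bar U\in L^\infty_t(H^1\cap W^{1,\infty}),\qquad\nabla^2U\in L^\infty_tL^r,\qquad
\partial_tU\in L^1_tL^\infty\cap L^2_tL^2 .
\end{equation}
\end{definition}

By the equations, $\rho$, $\rho u$ and $\rho e$ have representatives that are weakly continuous on $[0,T]$ with values in $L^2_{\rm loc}$. Their values at a given time are understood in this sense.

The following facts are not used in the proofs, but they indicate the scope of the definition. The $H^s$ solutions of \eqref{HP} constructed in \cite{Ka}, with $s\ge[d/2]+2$, are admissible by the Sobolev embedding. So are the global heat-conducting flows of \cite{MN}. In three dimensions, the strong solutions with vacuum of \cite{CCK} have $\nabla u\in L^\infty_tH^1$ and $\nabla^2u\in L^2_tL^r$ with $r>3$, so those of finite energy are admissible. Global solutions with vacuum are constructed in \cite{HLX}. Flows with a discontinuous density and a Lipschitz velocity are constructed in \cite{Ho02}.

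\subsection{A Lagrangian Form of the Equations}

Given an admissible flow, extend $u$ by zero outside $\Omega$ and define
\[
X(t,x)=x+\int_T^tu(s,X(s,x))\,ds .
\]
The maps $X(t)$ are uniformly bi-Lipschitz homeomorphisms of $\Omega$, and $X(T)$ is the identity. Set
\[
\varrho:=\rho(T),\quad v:=u\circ X,\quad\vartheta:=\theta\circ X,\quad F:=\nabla X,\quad J:=\det F .
\]
Then $c\le J\le C$, and almost everywhere
\begin{equation}\label{kin}
\partial_tF=\nabla v=(\nabla u\circ X)F,\qquad\partial_tJ=JF^{-T}:\nabla v .
\end{equation}
Write $Z:=(\varrho,F,\vartheta)$, omitting $\vartheta$ in the barotropic case. With all constitutive functions evaluated at $(\varrho/J,\vartheta)$, put
\begin{gather*}
\cA(Z)G:=J\,\bS(GF^{-1})F^{-T},\qquad \Pi(Z):=JpF^{-T},\qquad\cK(Z):=J\kappa F^{-1}F^{-T},\\
\Sigma:=\cA(Z)\nabla v-\Pi(Z).
\end{gather*}
Since $\cA(Z)G:G'=J\,\bS(GF^{-1}):G'F^{-1}$, the linear map $\cA(Z)$ is symmetric.

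\begin{proposition}\label{prop:lag}
For an admissible flow, $\rho\circ X=\varrho/J$. For $\phi\in C_c^\infty(\Omega)^d$,
\begin{equation}\label{Lmom}
\frac d{dt}\int\varrho v\cdot\phi+\int\Sigma:\nabla\phi=\int\varrho f(t,X)\cdot\phi .
\end{equation}
In the heat-conducting case we also have, for $\psi\in C_c^\infty(\overline\Omega)$,
\begin{equation}\label{Lheat}
\frac d{dt}\int\varrho\,e(\varrho/J,\vartheta)\psi+\int\cK(Z)\nabla\vartheta\cdot\nabla\psi=\int(\Sigma:\nabla v)\psi .
\end{equation}
At $t=T$, the two differentiated integrals equal $\int(\rho u)(T)\cdot\phi$ and $\int(\rho e)(T)\psi$, respectively. If $\dot\theta\in L^1_tL^\infty$, then $\partial_t\vartheta=\dot\theta\circ X$.
\end{proposition}

This is the usual change of variables. We justify it at the present regularity in Section \ref{ssec:change}.

%======================================================
\section{A Regularized Hybrid Quotient}\label{sec:quot}
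%======================================================

Let $w$ be the difference of the parabolic components of two solutions, and let $Y$ be the squared distance between their remaining components. The method of \cite{BT} bounds the logarithm of the energy from below by controlling a Dirichlet quotient. In \cite{BFL}, this role is played by the hybrid quotient $\|w\|_{H^1}^2/(\|w\|_{L^2}^2+Y)$, which is shown to be bounded. Under our weaker hypotheses we show only that it is \emph{integrable} in time, which is enough.

Let $V$ be a separable real Hilbert space. For $t\in[0,T]$, let $a_t$ and $b_t$ be bounded symmetric bilinear forms on $V$, with $a_t$ coercive and $b_t$ nonnegative. The form $b_t$ may be degenerate. Suppressing $t$, we write $\|\phi\|_a^2=a_t(\phi,\phi)$ and $\|\phi\|_b^2=b_t(\phi,\phi)$. We assume that the following conditions hold for some nonnegative $g\in L^2(0,T)$.

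\begin{itemize}
\item[(H1)] For all $s,t$ and $\phi$, we have $a_t(\phi,\phi)\le\exp\big|\int_s^tg^2\big|\;a_s(\phi,\phi)$. The same holds for $b$.
\item[(H2)] We have $w\in L^\infty(0,T;V)$, the function $\ell(t):=b_t(w(t),\cdot)$ belongs to $W^{1,1}(0,T;V')$, and $Y\ge0$ is absolutely continuous on $[0,T]$.
\item[(H3)] With $E:=\|w\|_b^2+Y$, for a.e.\ $t$ and all $\phi\in V$,
\begin{align}
|\ip{\ell'}{\phi}+a_t(w,\phi)|&\le gE^{1/2}\|\phi\|_a+\big(g\|w\|_a+g^2E^{1/2}\big)\|\phi\|_b,\label{H3a}\\
|Y'|&\le g\|w\|_aY^{1/2}+g^2E.\label{H3b}
\end{align}
\end{itemize}

\begin{theorem}\label{thm:abs}
Under {\rm(H1)--(H3)}, $E$ has an absolutely continuous representative. For every $t\in(0,T)$ there are $C>0$ and $\alpha\in(0,1)$, depending only on $g$, $t$ and $T$, such that
\begin{equation}\label{holder}
E(t)\le C\,E(0)^{1-\alpha}E(T)^\alpha .
\end{equation}
In particular, if $\ell(T)=0$ and $Y(T)=0$, then $E\equiv0$.
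\end{theorem}

\begin{proof}
\emph{Step 1: the regularization.} Fix $\lambda>0$. Let $z(t)\in V$ be the unique solution of
\begin{equation}\label{z}
a_t(z,\phi)+\lambda b_t(z,\phi)=\lambda b_t(w,\phi)\qquad\text{for all }\phi\in V.
\end{equation}
Set
\[
N:=b_t(w,z)=\|z\|_b^2+\lambda^{-1}\|z\|_a^2,\qquad K:=\|w\|_b^2-N .
\]
Expanding the square, and noting that \eqref{z} is the Euler--Lagrange equation of the minimization below, we find
\[
K=\|w-z\|_b^2+\lambda^{-1}\|z\|_a^2=\min_{\zeta\in V}\big(\|w-\zeta\|_b^2+\lambda^{-1}\|\zeta\|_a^2\big).
\]
Consequently,
\begin{equation}\label{Kbounds}
0\le K\le\|w\|_b^2,\qquad\|z\|_a^2\le\lambda K\le\|w\|_a^2 .
\end{equation}
By Lemma \ref{lem:diff}, the functions $\|w\|_b^2$ and $N$ are absolutely continuous, and a.e.
\begin{equation}\label{diff}
\Big|\frac d{dt}\|w\|_b^2-2\ip{\ell'}{w}\Big|\le g^2\|w\|_b^2,\qquad
|N'-2\ip{\ell'}{z}|\le g^2N .
\end{equation}
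Where $E>0$, define
\[
I:=\frac{\|w\|_a^2}{E},\qquad q:=\frac KE .
\]
Thus $I$ is the hybrid quotient and $\lambda q\le I$ is its regularization. One may think of $q$ as the share of the total energy carried by parabolic modes that decay at a rate above $\lambda$.

\emph{Step 2: the energy.} Taking $\phi=w$ in \eqref{H3a}, and using \eqref{H3b} and \eqref{diff}, we get
\[
\big|E'+2\|w\|_a^2\big|\le5gE^{1/2}\|w\|_a+4g^2E\le\|w\|_a^2+11g^2E .
\]
Hence $E'\le11g^2E$. Moreover, where $E>0$,
\begin{equation}\label{logE}
-3I-11g^2\le(\log E)'\le-I+11g^2 .
\end{equation}

\emph{Step 3: completing the square.} Consider times at which $E>0$ and $q\le\frac12$. Put
\[
\xi:=(1-q)w-z,\qquad D^2:=\|\xi\|_b^2+q^2Y .
\]
By \eqref{z},
\[
a_t(\xi,\phi)+\lambda b_t(\xi,\phi)=(1-q)a_t(w,\phi)-\lambda q\,b_t(w,\phi).
\]
Also $b_t(w,\xi)=K-q\|w\|_b^2=qY$. Taking $\phi=\xi$ therefore gives the identity
\begin{equation}\label{square}
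(1-q)\,a_t(w,\xi)=\|\xi\|_a^2+\lambda D^2 .
\end{equation}
In particular, $a_t(w,\xi)\ge\|\xi\|_a^2+\lambda D^2$. Since $\|z\|_b^2\le N$, we have
\[
\|\xi\|_b^2\le(1-q)^2\|w\|_b^2-(1-2q)N\le\|w\|_b^2,
\]
so that $D^2\le E$. Finally, $w=(\xi+z)/(1-q)$ and $\|z\|_a^2\le\lambda E/2$, whence
\begin{equation}\label{wa}
\|w\|_a\le2\|\xi\|_a+2(\lambda E)^{1/2},\qquad I\le8\,\frac{\|\xi\|_a^2}{E}+4\lambda .
\end{equation}

We now differentiate $q$. Using \eqref{diff}, then (H3) and \eqref{square}, and then \eqref{wa},
\begin{align*}
Eq'&=(1-q)\frac d{dt}\|w\|_b^2-N'-qY'\\
&\le2\ip{\ell'}{\xi}+2g^2E+q|Y'|\\
&\le-2\|\xi\|_a^2-2\lambda D^2+2gE^{1/2}\|\xi\|_a+3g\|w\|_aD+5g^2E\\
&\le-2\|\xi\|_a^2+8gE^{1/2}\|\xi\|_a-2\lambda D^2+6g(\lambda E)^{1/2}D+5g^2E .
\end{align*}
By Young's inequality,
\begin{equation}\label{key}
q'+\frac{\|\xi\|_a^2}{E}\le26\,g^2\qquad\text{a.e.\ on }\{E>0,\ q\le\tfrac12\}.
\end{equation}
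The point is that the right-hand side does not depend on $\lambda$.

\emph{Step 4: three times.} Let $t_0=t_1-\delta$ and $t_2=t_1+\delta$ lie in $[0,T]$, with $\delta>0$ and $\int_{t_0}^{t_2}g^2\le\frac1{200}$. We claim that
\begin{equation}\label{three}
E(t_1)\le4\,E(t_0)^{96/97}E(t_2)^{1/97}.
\end{equation}
We may assume $E(t_1)>0$. Then $E>0$ on $[t_0,t_1]$, because $E'\le11g^2E$. By \eqref{logE},
\[
\int_{t_0}^{t_1}I\,dt<\Lambda:=1+\log\frac{E(t_0)}{E(t_1)} .
\]
In particular $\Lambda>0$. We choose $\lambda:=4\Lambda/\delta$. Since $\lambda q\le I$ a.e., there is $s\in(t_0,t_1)$ with $q(s)\le\frac14$.

Let $t^*$ be the supremum of those $\tau\in[s,t_2]$ for which $E>0$ and $q<\frac12$ on $[s,\tau]$. For $s\le t<t^*$, \eqref{key} and \eqref{wa} give
\[
q(t)+\int_s^t\frac{\|\xi\|_a^2}{E}\le\frac14+\frac{26}{200}<\frac25,
\qquad\int_s^tI\le4+8\lambda\delta=4+32\Lambda .
\]
By \eqref{logE}, it follows that
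\[
\log\frac{E(t')}{E(t)}\le13+96\Lambda\qquad\text{for }s\le t'\le t<t^* .
\]
Hence $E(t^*)>0$ and $q(t^*)\le\frac25$. By continuity, this forces $t^*=t_2$. Taking $t'=t_1$ and $t\to t_2$, we obtain $E(t_1)^{97}\le\exp(109)\,E(t_0)^{96}E(t_2)$, which implies \eqref{three}.

\emph{Step 5: iteration.} Given $t\in(0,T)$, choose $n$ so large that $\delta:=(T-t)/n\le t$ and the integral of $g^2$ over every interval of length $2\delta$ is at most $\frac1{200}$. Let $M:=E(0)\exp(11\int_0^Tg^2)$, so that $E\le M$. We may assume $M>0$. By \eqref{three}, the numbers $x_k:=E(t+k\delta)/M$ satisfy $x_k\le4x_{k+1}^{1/97}$ for $0\le k<n$. Thus $x_0\le5x_n^\alpha$ with $\alpha=97^{-n}$, which is \eqref{holder}.

For the last assertion, note that $\|w\|_b^2=\ip{\ell}{w}\le C\|\ell\|_{V'}$ a.e. Therefore $\ell(T)=0$ and $Y(T)=0$ imply $E(T)=0$.
\end{proof}

\begin{remark}
The assumption $g\in L^2$ cannot be replaced by $g\in L^r$ for any $r<2$. Indeed, take $V=\R$, $a_t(\phi,\psi)=b_t(\phi,\psi)=\phi\psi$, $Y=0$ and $w=T-t$. Then (H1)--(H3) hold with $g^2=1+(T-t)^{-1}$.
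\end{remark}

%======================================================
\section{Backward Uniqueness for Compressible Flows}\label{sec:main}
%======================================================

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Omega$, $f$ and the constitutive functions be as in Section \ref{ssec:eq}.
\begin{itemize}
\item[(i)] Let $(\rho_i,u_i)$, $i=1,2$, be admissible barotropic flows. If $\rho_1=\rho_2$ and $\rho_1u_1=\rho_2u_2$ at time $T$, then $(\rho_1,u_1)=(\rho_2,u_2)$ a.e.\ in $(0,T)\times\Omega$, including the vacuum region.
\item[(ii)] Let $(\rho_i,u_i,\theta_i)$, $i=1,2$, be admissible heat-conducting flows. If they have the same $\rho$, $\rho u$ and $\rho e$ at time $T$, then they coincide a.e.\ in $(0,T)\times\Omega$.
\item[(iii)] Let $U_1,U_2$ be admissible solutions of \eqref{HP}. For every $t\in(0,T)$ there are $C>0$ and $\alpha\in(0,1)$ such that
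\[
\|(U_1-U_2)(t)\|_{L^2}\le C\,\|(U_1-U_2)(0)\|_{L^2}^{1-\alpha}\,\|(U_1-U_2)(T)\|_{L^2}^{\alpha}.
\]
The constants depend on the solutions only through the compact set and the bounds in Definition \ref{def:adm}(c), and through an integrable majorant of $\|\partial_tU_i\|_{L^\infty}$. In particular, $U_1(T)=U_2(T)$ implies $U_1=U_2$.
\end{itemize}
\end{theorem}

\begin{remark}
For the uniqueness statements, it suffices that the solutions be admissible on $[\varepsilon,T]$ for every $\varepsilon>0$. Thus initial layers caused by rough data are allowed. It follows that an admissible flow cannot reach an admissible steady state in finite time unless it has always been in that state. It also follows that any semigroup of admissible solutions is one-to-one, and so extends to a group on the union of its complete trajectories.
\end{remark}

Parts (i) and (ii) require some estimates on the difference of two flows, which we establish first.

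\subsection{A Comparison Lemma}

Consider two flows as in (i) or (ii). They have the same $\varrho$, and this is the reason for labeling particles at time $T$. By Proposition \ref{prop:lag}, $\varrho\not\equiv0$. Let $V_\varrho$ be the completion of $C_c^\infty(\Omega)^d$ in the norm
\[
\|\phi\|_{V_\varrho}^2:=\int|\nabla\phi|^2+\int\varrho|\phi|^2 .
\]
Since $\Omega$ is connected, the Poincar\'e inequality shows that $V_\varrho$ is a space of $H^1_{\rm loc}$ functions. Set
\[
w:=v_1-v_2,\qquad y:=X_1-X_2,\qquad\sigma:=\vartheta_1-\vartheta_2,\qquad\beta:=|\nabla y|+|\sigma|,
\]
with $\sigma=0$ in the barotropic case. On the torus, we lift the maps $X_i$ to $\R^d$, so that $y$ is periodic. Define $\gamma\in L^2(0,T)$, $\gamma\ge1$, by
\[
\gamma^2:=1+\|f\|_{W^{1,\infty}}+\sum_{i=1,2}\Big(\|u_i\|_{W^{1,\infty}}^2+\|\nabla\theta_i\|_{L^\infty}^2+\|\dot\theta_i\|_{L^\infty}\Big).
\]
The terms in $\theta_i$ are omitted in the barotropic case, and the last term is omitted in the polytropic case. We write $\cA_i=\cA(Z_i)$, $\cK_i=\cK(Z_i)$ and $c_i=\partial_\theta e(\varrho/J_i,\vartheta_i)$. Statements about $\cK_i$ and $c_i$ refer to the heat-conducting case only.

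\begin{lemma}\label{lem:comp}
We have $w\in L^\infty(0,T;V_\varrho)$ and $y(t)=\int_T^tw\,ds$. For all $t$ and all $\phi\in V_\varrho$,
\begin{equation}\label{korn}
c\|\nabla\phi\|_{L^2}^2\le\int\cA_1\nabla\phi:\nabla\phi\le C\|\nabla\phi\|_{L^2}^2 .
\end{equation}
Moreover, almost everywhere,
\begin{align}
|\partial_t\cA_1|+|\partial_t\cK_1|+|\partial_tc_1|&\le C\gamma^2,\label{timevar}\\
|\cK_1-\cK_2|+|c_1-c_2|&\le C\beta,\label{coefdiff}\\
|\Sigma_1-\Sigma_2-\cA_1\nabla w|&\le C\gamma\beta.\label{stress}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{kin} and Proposition \ref{prop:lag},
\[
\|\nabla v_i\|_{L^2}\le C\|\nabla u_i\|_{L^2},\qquad\int\varrho|v_i|^2=\int\rho_i|u_i|^2 .
\]
We check that $v_i(t)\in V_\varrho$ for a.e.\ $t$. This is clear if $\Omega\ne\R^d$, since $v_i(t)$ is Lipschitz and vanishes on $\partial\Omega$. If $\Omega=\R^d$, it suffices to find cut-offs $0\le\chi_R\le1$, tending to $1$, with $\|v_i\otimes\nabla\chi_R\|_{L^2}\to0$. For $d\ge3$ the standard cut-offs work, because $v_i\in L^{2d/(d-2)}$. For $d\le2$ one can arrange $\|\nabla\chi_R\|_{L^2}\to0$, and $v_i(t)$ is bounded. The formula for $y$ follows from $X_1(T)=X_2(T)$.

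The upper bound in \eqref{korn} is immediate. For the lower bound, let $\phi\in C_c^\infty(\Omega)^d$ and $\Phi=\phi\circ X_1(t)^{-1}$. Let $D^0\Phi$ be the trace-free symmetric part of $\nabla\Phi$. A change of variables gives
\[
\int\cA_1\nabla\phi:\nabla\phi=\int\big(2\mu|D^0\Phi|^2+\eta(\dv\Phi)^2\big),
\]
and integration by parts gives
\[
2\int|D^0\Phi|^2=\int|\nabla\Phi|^2+\Big(1-\frac2d\Big)\int(\dv\Phi)^2 .
\]
Now $\mu\ge c$, and $\eta\ge c$ if $d=1$. Since $\|\nabla\Phi\|_{L^2}\ge c\|\nabla\phi\|_{L^2}$, this proves \eqref{korn}.

The functions $Z_1,Z_2$ take values in a compact set on which $\cA$, $\Pi$, $\cK$ and $\partial_\theta e(\varrho/J,\vartheta)$ are Lipschitz functions of $Z$. Furthermore $|Z_1-Z_2|\le\beta$ and $|\nabla v_i|\le C\gamma$. This yields \eqref{coefdiff}. It also yields \eqref{stress}, because
\[
\Sigma_1-\Sigma_2-\cA_1\nabla w=(\cA_1-\cA_2)\nabla v_2-\big(\Pi(Z_1)-\Pi(Z_2)\big).
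\]
Finally, \eqref{timevar} follows from $\partial_t\varrho=0$, $|\partial_tF_1|\le C\gamma$ and $|\partial_t\vartheta_1|\le\gamma^2$. In the polytropic case the last bound is not needed, since $\cA_1,\cK_1,c_1$ do not depend on $\vartheta_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In each part we verify (H1)--(H3) with $g=C\gamma$ and $C$ large. We shall use twice the following observation. If $w\in L^\infty(0,T;V)$, and if for $\phi$ in a dense subspace the distributional derivative of $b_t(w,\phi)$ satisfies \eqref{H3a}, then $\ell\in W^{1,1}(0,T;V')$ and \eqref{H3a} holds on all of $V$.

\medskip\noindent{\sc Proof of Theorem \ref{thm:main}} (i)
\begin{proof}
Take $V=V_\varrho$, $Y=\|y\|_{V_\varrho}^2$, and
\[
b_t(\phi,\phi):=\int\varrho|\phi|^2,\qquad a_t(\phi,\phi):=\int\cA_1\nabla\phi:\nabla\phi+b_t(\phi,\phi).
\]
By \eqref{korn}, $a_t$ is uniformly coercive on $V$. By \eqref{timevar}, we have $|\partial_ta_t(\phi,\phi)|\le C\gamma^2a_t(\phi,\phi)$, while $b_t$ is independent of $t$. Thus (H1) holds. Since $y'=w$, we have $|Y'|\le C\|w\|_aY^{1/2}$, which gives \eqref{H3b}.

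Subtracting the two equations \eqref{Lmom}, we obtain
\begin{multline*}
\frac d{dt}b_t(w,\phi)+a_t(w,\phi)=b_t(w,\phi)-\int(\Sigma_1-\Sigma_2-\cA_1\nabla w):\nabla\phi\\
+\int\varrho\big(f(t,X_1)-f(t,X_2)\big)\cdot\phi .
\end{multline*}
By \eqref{stress}, the absolute value of the right-hand side is at most
\begin{equation}\label{momest}
C\gamma\|\beta\|_{L^2}\|\nabla\phi\|_{L^2}
+\big(\|\sqrt\varrho\,w\|_{L^2}+C\gamma^2\|\sqrt\varrho\,y\|_{L^2}\big)\|\sqrt\varrho\,\phi\|_{L^2}.
\end{equation}
Here $\|\beta\|_{L^2}\le Y^{1/2}$, so (H2) and \eqref{H3a} hold.

We have $Y(T)=0$. Since the final momenta agree, Proposition \ref{prop:lag} gives $\ell(T)=0$. Theorem \ref{thm:abs} now yields $Y\equiv0$, that is, $X_1=X_2$. Hence the velocities $u_i=(\partial_tX_i)\circ X_i^{-1}$ coincide, and so do the densities $\rho_i=(\varrho/J_i)\circ X_i^{-1}$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{thm:main}} (ii)
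\begin{proof}
The parabolic unknown is now the pair $(w,\sigma)$. It belongs to $L^\infty(0,T;V)$, where $V=V_\varrho\times H^1(\Omega)$. We keep $Y=\|y\|_{V_\varrho}^2$ and define the forms by
\begin{align*}
\|(\phi,\psi)\|_b^2&:=\int\varrho\big(|\phi|^2+c_1\psi^2\big),\\
\|(\phi,\psi)\|_a^2&:=\int\big(\cA_1\nabla\phi:\nabla\phi+\cK_1\nabla\psi\cdot\nabla\psi\big)+\|(\phi,\psi)\|_b^2 .
\end{align*}
The coefficients $\varrho$, $c_1$ and $\cK_1$ are bounded and uniformly positive. Hence these norms are uniformly equivalent to those of $L^2$ and $H^1$, respectively, and
\begin{equation}\label{betaE}
\|\beta\|_{L^2}\le CE^{1/2}.
\end{equation}
Conditions (H1) and \eqref{H3b} follow as in (i). The momentum part of \eqref{H3a} follows from \eqref{momest} and \eqref{betaE}.

For the temperature, the chain rule and \eqref{kin} turn \eqref{Lheat} into
\[
\int\varrho c_i\,\partial_t\vartheta_i\,\psi+\int\cK_i\nabla\vartheta_i\cdot\nabla\psi=\int Q_i\psi,
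\]
where
\[
Q_i:=\Big(\Sigma_i+\frac{\varrho^2}{J_i}\,\partial_\rho e(\varrho/J_i,\vartheta_i)\,F_i^{-T}\Big):\nabla v_i .
\]
Therefore
\begin{equation}\label{tempdiff}
\frac d{dt}\int\varrho c_1\sigma\psi+\int\cK_1\nabla\sigma\cdot\nabla\psi
=-\int(\cK_1-\cK_2)\nabla\vartheta_2\cdot\nabla\psi+\int(Q_1-Q_2+R)\psi,
\end{equation}
with $R:=\varrho\sigma\,\partial_tc_1-\varrho(c_1-c_2)\partial_t\vartheta_2$. In the polytropic case, \eqref{tempdiff} follows directly from \eqref{Lheat}, with $R=0$.

The function $Q_i$ is a polynomial of degree two in $\nabla v_i$ whose coefficients are Lipschitz functions of $Z_i$. Together with Lemma \ref{lem:comp}, this gives
\[
|Q_1-Q_2|\le C\gamma|\nabla w|+C\gamma^2\beta,\qquad|R|\le C\gamma^2\beta,\qquad
|(\cK_1-\cK_2)\nabla\vartheta_2|\le C\gamma\beta .
\]
By \eqref{betaE}, the right-hand side of \eqref{tempdiff} is bounded by
\[
C\gamma E^{1/2}\|\nabla\psi\|_{L^2}+C\big(\gamma\|\nabla w\|_{L^2}+\gamma^2E^{1/2}\big)\|\psi\|_{L^2}.
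\]
The zero-order term $\int\varrho c_1\sigma\psi$ of $a_t$ obeys the same bound. Thus (H2) and (H3) hold.

As in (i), $Y(T)=0$ and the momentum part of $\ell(T)$ vanishes. In the polytropic case, the temperature part of $\ell(T)$ is the difference of the final values of $\rho e$, which is zero. In the general case, $\vartheta_i\in C([0,T];L^\infty)$ and $e(\varrho,\vartheta_1(T))=e(\varrho,\vartheta_2(T))$, so $\sigma(T)=0$ because $\partial_\theta e>0$. In either case $\ell(T)=0$. Theorem \ref{thm:abs} gives $X_1=X_2$ and $\vartheta_1=\vartheta_2$, so the flows coincide.
\end{proof}

\noindent{\sc Proof of Theorem \ref{thm:main}} (iii)
\begin{proof}
Here no change of coordinates is needed. Redefine
\[
y:=U_1\hh-U_2\hh,\qquad w:=U_1\pp-U_2\pp,
\]
and let $\gamma^2$ be an integrable majorant of $1+\sum_i\|\partial_tU_i\|_{L^\infty}$. Take $V=H^1_0$, $Y=\int S\hh(U_1)y\cdot y$, and
\[
b_t(\phi,\psi):=\int S\pp(U_1)\phi\cdot\psi,\qquad
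a_t(\phi,\psi):=\sum_{j,k}\int B_{jk}(U_1)\partial_k\phi\cdot\partial_j\psi+C_0b_t(\phi,\psi).
\]
The form $a_t$ is symmetric because $B_{jk}^T=B_{kj}$. Its coefficients are bounded and uniformly Lipschitz in $x$, so G\aa rding's inequality makes it uniformly coercive for large $C_0$. The time derivatives of the coefficients are bounded by $C\gamma^2$, which gives (H1). Condition (H2) follows from \eqref{admHP}. Note that $E$ is comparable to $\|U_1-U_2\|_{L^2}^2$.

Subtracting the equations, we obtain
\begin{align*}
S\hh(U_1)\partial_ty+\sum_jA_j(U_1)\partial_jy&=R\hh,\\
\partial_t\big(S\pp(U_1)w\big)-\sum_{j,k}\partial_j\big(B_{jk}(U_1)\partial_kw\big)
&=\sum_j\partial_jP_j+\sum_j\Gamma_j\partial_jy+R\pp .
\end{align*}
Here $P_j=\sum_k(B_{jk}(U_1)-B_{jk}(U_2))\partial_kU_2\pp$. The matrix $\Gamma_j$ is the derivative of $G\pp$ with respect to $\partial_jU\hh$, averaged over the segment joining $(U_1,\nabla U_1)$ to $(U_2,\nabla U_2)$. By \eqref{admHP} and the mean value theorem,
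\begin{gather*}
|R\hh|+|R\pp|\le C|\nabla w|+C\gamma^2(|y|+|w|),\qquad|P_j|\le C(|y|+|w|),\\
|\Gamma_j|\le C,\qquad|\nabla\Gamma_j|\le C\big(1+|\nabla^2U_1|+|\nabla^2U_2|\big).
\end{gather*}
The symmetry of $A_j$ and the impermeability condition give
\[
Y'=\int\Big(\partial_t[S\hh(U_1)]+\sum_j\partial_j[A_j(U_1)]\Big)y\cdot y+2\int R\hh\cdot y,
\]
and \eqref{H3b} follows. Next, since $H^1\subset L^{2r/(r-2)}$, for $\phi\in V$ we have
\[
\Big|\int\Gamma_j\partial_jy\cdot\phi\Big|=\Big|\int y\cdot\partial_j(\Gamma_j^T\phi)\Big|
\le C\|y\|_{L^2}\|\phi\|_{H^1}.
\]
Together with the bounds on $P_j$ and $R\pp$, this proves \eqref{H3a}. The assertion is now \eqref{holder}.
\end{proof}

%======================================================
\section{Open Questions}\label{sec:open}
%======================================================

Several natural situations lie outside Theorem \ref{thm:main}.

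\begin{itemize}
\item[(i)] Does backward uniqueness hold for heat-conducting flows with vacuum? The viscous heating in \eqref{tempdiff} carries no factor of the density, so our verification of \eqref{H3a} fails where $\varrho$ vanishes.
\item[(ii)] Can the Lipschitz bound on the velocity be removed? We use it both to construct the labels and to control the time derivative of the viscous form. In particular, we do not treat general finite-energy weak solutions.
\item[(iii)] What happens if the fluid crosses the boundary? The transport equation alone then loses information in finite time, and the two-sided bound \eqref{H3b} is not available.
\item[(iv)] Is the set of states that have an admissible past of a prescribed length dense? This would be the compressible counterpart of \cite{BLT}.
\end{itemize}

%======================================================
\section{Appendix}\label{sec:app}
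%======================================================

\subsection{Differentiating the Energies}

The next lemma is a variant of the Lions--Magenes lemma for time-dependent and possibly degenerate forms.

\begin{lemma}\label{lem:diff}
Under {\rm(H1)} and {\rm(H2)}, the functions $\|w\|_b^2$ and $N$ have absolutely continuous representatives on $[0,T]$, and \eqref{diff} holds.
\end{lemma}

\begin{proof}
For $s<t$, put $\omega(s,t):=\exp(\int_s^tg^2)-1$. By (H1) and polarization,
\[
|(b_t-b_s)(\phi,\psi)|\le\omega(s,t)\,b_s(\phi,\phi)^{1/2}b_s(\psi,\psi)^{1/2}.
\]
Fix $\varepsilon>0$. For a.e.\ $s$, with $t=s+\varepsilon$, symmetry gives
\[
\|w(t)\|_b^2-\|w(s)\|_b^2=\ip{\ell(t)-\ell(s)}{w(t)+w(s)}-(b_t-b_s)(w(t),w(s)).
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. The difference quotients of $\ell$ converge to $\ell'$ in $L^1_{\rm loc}(0,T;V')$, and $\omega(s,s+\varepsilon)/\varepsilon\to g^2$ in $L^1_{\rm loc}$. The translates of $w$ are bounded in $L^\infty(0,T;V)$ and converge to $w$ in measure. Hence the distribution $\frac d{dt}\|w\|_b^2-2\ip{\ell'}{w}$ is dominated by the integrable function $g^2\|w\|_b^2$. This proves the statement about $\|w\|_b^2$.

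Let $\|\cdot\|_{*,t}$ be the norm on $V'$ dual to the inner product $b_t+\lambda^{-1}a_t$. By \eqref{z}, $z(t)$ is the Riesz representative of $\ell(t)$, and $N(t)=\|\ell(t)\|_{*,t}^2$. Write
\[
N(t)-N(s)=\big(\|\ell(t)\|_{*,s}^2-\|\ell(s)\|_{*,s}^2\big)+\big(\|\ell(t)\|_{*,t}^2-\|\ell(t)\|_{*,s}^2\big).
\]
The dual norms inherit (H1), so the second bracket is bounded by $\omega(s,t)\|\ell(t)\|_{*,s}^2$. The first is bounded by $C\|\ell(t)-\ell(s)\|_{V'}$, and for a.e.\ $s$ its derivative at $t=s$ equals $2\ip{\ell'(s)}{z(s)}$. The statement about $N$ follows.
\end{proof}

\subsection{The Change of Variables}\label{ssec:change}

We prove Proposition \ref{prop:lag}. Suppose that
\[
\partial_th+\dv(hu)=\dv G+k
\]
in distributions, with $h\in L^\infty_tL^2_{\rm loc}$ and $G,k\in L^1_tL^1_{\rm loc}$. For $\phi\in C_c^\infty(\Omega)$, put $\Phi(t):=\phi\circ X(t)^{-1}$. Then $\Phi$ is continuous, its support is compact in $[0,T]\times\Omega$, and
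\[
\nabla\Phi\in L^\infty_tL^\infty,\qquad\partial_t\Phi=-u\cdot\nabla\Phi\in L^2_tL^\infty .
\]
Let $\chi\in C_c^\infty(0,T)$. Mollifications of $\chi\Phi$ converge uniformly, their time derivatives converge in $L^2$, and their gradients converge boundedly almost everywhere. Thus $\chi\Phi$ is an allowed test function, and
\begin{equation}\label{transport}
\frac d{dt}\int h\Phi=-\int G\cdot\nabla\Phi+\int k\Phi .
\end{equation}
By the weak continuity of $h$, the function $\int h\Phi$ is continuous, and it equals $\int h(T)\phi$ at $t=T$. If the equation holds for test functions up to the boundary, the same argument applies to $\phi\in C_c^\infty(\R^d)$, using the flow of the extension of $u$ by zero.

Now change variables in \eqref{transport}, using $(\nabla\Phi)\circ X=F^{-T}\nabla\phi$. The choice $h=\rho$ gives $J\,\rho\circ X=\varrho$. The components of $\rho u$ give \eqref{Lmom}, and $h=\rho e$ gives \eqref{Lheat}. Finally, if $\dot\theta\in L^1_tL^\infty$, the choice $h=\theta$, $G=0$, $k=\dot\theta+\theta\dv u$ gives
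\[
\partial_t(J\vartheta)=J\,(\dot\theta+\theta\dv u)\circ X .
\]
By \eqref{kin}, this is equivalent to $\partial_t\vartheta=\dot\theta\circ X$. \qed

\end{document}
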